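\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{float}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Count}{\mathtt{Count}}
\newcommand{\Pick}{\mathtt{Pick}}
\newcommand{\Encode}{\mathtt{Encode}}
\newcommand{\Sparse}{\mathtt{Sparse}}
\newcommand{\Compact}{\mathtt{Compact}}

\title{Short Proofs for Private Histograms on Finite Computers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcer and Vadhan showed that a histogram over an exponentially large universe can be released with pure differential privacy, optimal simultaneous error, and a strict polynomial bound on running time. They gave one algorithm with sparse output, and a second with a compact output that is also optimal on each individual bin.

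We give short proofs of both results, in the same model and with the same or better constants. The sparse algorithm chooses its bins by $n$ independent applications of randomized response, each biased according to one count. Its noise comes from a geometric sequence that is rounded up at every step. Every distribution is sampled exactly, so privacy follows by comparing integer weights, and there is no sampling error to repair. Both algorithms run in nearly linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The {\em histogram} of a dataset $D\in\cX^n$ records the number $c_x(D)$ of rows equal to $x$, for each $x\in\cX$. The Laplace Mechanism \cite{DMNS06} releases it with $(\eps,0)$-differential privacy by perturbing every bin. With high probability the error is $O(1/\eps)$ on any given bin and $O(\log(|\cX|)/\eps)$ on all bins at once. Running this mechanism on an actual computer raises three difficulties. Floating-point noise can destroy privacy \cite{Mir12}. Exact geometric noise \cite{GRS12} has no worst-case time bound, so the running time can reveal the noise. Finally, the number of bins can be exponential in the length of the input.

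Balcer and Vadhan \cite{BV19} overcame all three difficulties. We reprove their two main results (Theorems 1.4 and 1.6 of their paper), with smaller running times. The first concerns sparse output.

\begin{theorem}[Sparse Histograms, informal version of Thm.~\ref{thm:sparse}]\label{thm:intro sparse}
For $\eps\in(0,1]$, a histogram with at most $n$ nonzero counts can be released under $(\eps,0)$-differential privacy with:
\begin{itemize}[itemsep=0pt]
\item Error $O(1/\eps)$ on any given bin whose count exceeds a threshold of order $\log(|\cX|)/\eps$.
\item Error $O(\log(|\cX|)/\eps)$ on all bins at once.
\item Worst-case running time $\tO(n\cdot\log(|\cX|/\eps))$.
\end{itemize}
\end{theorem}

The original proof simulates the $n$ largest of $|\cX|$ noisy counts, following an idea of Cormode, Procopiuc, Srivastava and Tran \cite{CPST12}. It samples order statistics through truncated binomials, approximates these by rounded convolutions, and restores pure privacy by mixing in a random histogram. The running time is nearly quadratic in $n$.

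The simplest later proof we know is due to Kerschbaum, Lee and Wu \cite{KLW25}, who also achieved linear time. They keep the nonempty bins whose noisy counts pass a threshold, pad this set to a fixed size by sampling without replacement, and release fresh noisy counts for the padded set. Because the padding depends on which bins passed, the privacy of the set requires a case analysis, which they identify as the most delicate part of their argument. Their noise is sampled approximately and then mixed with the uniform distribution.

We keep their outline of selecting a padded set and then counting afresh, but make the selections {\em independent}. Give each nonempty bin one of $n$ slots. A slot holding a bin $x$ of count $c$ outputs a random element of $\cX$, where $x$ has weight $(1+\eps/4)^c$ and every other element has weight $1$. An unused slot outputs a uniform element. This is also what a slot holding any {\em empty} bin would do. Hence adding a row changes one weight in one slot by a factor of $1+\eps/4$, even when the row creates a new bin, and this proves that the selection is private. The weights can be written down exactly, since their exponents sum to $n$.

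A lower bound in \cite{BV19}, which we do not revisit, shows that sparse output forces a restriction to large counts. Their second result removes the restriction by changing the output format.

\begin{theorem}[Compact Histograms, informal version of Thm.~\ref{thm:compact}]\label{thm:intro compact}
For $\eps\in(0,1]$, a succinct description of a histogram can be released under $(\eps,0)$-differential privacy with:
\begin{itemize}[itemsep=0pt]
\item Error $O(1/\eps)$ on any given bin.
\item Error $O(\log(|\cX|)/\eps)$ on all bins at once.
\item Worst-case time $\tO(n\cdot\log(|\cX|/\eps))$, both for the release and for evaluating a count.
\end{itemize}
\end{theorem}

Here we retain the idea of \cite{BV19}, which is to release a polynomial of degree at most $n$ whose values encode noisy counts. What changes is the analysis. We arrange for the count $0$ to be encoded by an exactly uniform field element, so empty bins need no separate sampler. The probability of each polynomial is then a product over all bins, and this one formula gives both privacy and accuracy. Random polynomials were also used for private sets by Patel, Persiano, Seo and Yeo \cite{PPSY24}. A different compact representation, based on hashing and with faster evaluation, was given by Aum\"uller, Lebeda and Pagh \cite{ALP22}.

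Several of our ingredients are familiar. Each slot performs randomized response \cite{War65}, or equivalently the exponential mechanism \cite{MT07}, whose implementation in exact arithmetic was studied by Ilvento \cite{Ilv20}. Hiding data among uniform samples is the ``privacy blanket'' of \cite{BBGN19}, which \cite{KLW25} brought to this problem. Noise modulo an integer is common in private aggregation, and a recurrence that follows the privacy constraint step by step appears in \cite{DVGM22}. Our contributions are the independent slots, the rounded noise table, and the resulting proofs. We work in the model of \cite{BV19}, and do not claim the further results of \cite{KLW25}, namely $O(n)$ word operations using only random words, and a circuit implementation.

\section{Preliminaries}\label{sec:pre}

Write $[n]=\{0,\ldots,n\}$ and $[n]_+=\{1,\ldots,n\}$. The universe is $\cX=[m]_+$ with $m\ge2$. As in the formal theorems of \cite{BV19}, the privacy parameter $\eps$ and the smallest failure probability of interest $\beta_0$ are reciprocals of positive integers. (Rounding a general $\eps\in(0,1]$ down to this form loses at most a factor of $2$.) Throughout, we fix
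\[
k=\frac4\eps,\qquad b=1+\frac1k,\qquad \gamma=\frac{\beta_0}{2m}.
\]
Then $b^4\le e^\eps$. Also $\ln b\ge 2/(2k+1)\ge 2\eps/9$, so for $y\ge1$,
\begin{equation}\label{eq:base}
a\ge\frac{9}{2\eps}\ln y\quad\Longrightarrow\quad b^{-a}\le\frac1y.
\end{equation}

\subsection{Differential Privacy}

For discrete random variables, write $Y\approx_\lambda Y'$ if the probabilities that $Y$ and $Y'$ assign to each outcome are within a factor of $\lambda$ of each other. This relation survives applying the same function to both sides, or appending the same independent variable to both. Moreover, $Y\approx_\lambda Y'\approx_\lambda Y''$ implies $Y\approx_{\lambda^2}Y''$.

An algorithm $\cM$ is {\bf $(\eps,0)$-differentially private} \cite{DMNS06} if $\cM(D)\approx_{e^\eps}\cM(D')$ for all {\bf neighbors} $D,D'\in\cX^n$, that is, datasets that differ in one row. The histograms of neighbors differ in two bins, by $1$ in each.

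\subsection{Histograms}

Let $h_x$ be the count that an algorithm reports for $x$. If its output is a list of bins, then $h_x=0$ for unlisted $x$. The algorithm has {\bf $(a,\beta)$-per-query accuracy} if $\Pr[|h_x-c_x(D)|>a]\le\beta$ for all $D$ and $x$. We add {\bf on counts larger than $t$} if this is required only when $c_x(D)>t$. It has {\bf $(a,\beta)$-simultaneous accuracy} if $\Pr[\max_x|h_x-c_x(D)|>a]\le\beta$ for all $D$.

\subsection{Model of Computation}

We use the model of \cite[Section 2.4]{BV19}. This is a word RAM with words of logarithmic length, together with an oracle that returns a uniform element of $[d]_+$ for any given $d$, at cost $O(\log d)$. Arithmetic on $s$-bit integers takes time $\tO(s)$ \cite{GG13}, where $\tO(f)$ means $f\cdot(\log f)^{O(1)}$. All time bounds hold on every execution.

\section{Counting Queries}\label{sec:count}

We first perturb a single count $c\in[n]$. To avoid boundary effects, we add the noise on the cycle $\Z_{2n}$. Let $\|z\|\in[n]$ be the distance from $z$ to $0$ along this cycle. Since $\|c\|=c$, the triangle inequality gives
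\begin{equation}\label{eq:fold}
\big|\,\|c+z\|-c\,\big|\le\|z\|.
\end{equation}
Define positive integers $w_0,\ldots,w_n$ and a distribution $\nu$ on $\Z_{2n}$ by
\[
w_0=\frac{2n^2}{\gamma},\qquad w_{j+1}=\left\lceil\frac{w_j}{b}\right\rceil,\qquad
W=\sum_{z\in\Z_{2n}}w_{\|z\|},\qquad \nu(z)=\frac{w_{\|z\|}}{W}.
\]
Let $\Count(c)$ draw $Z\sim\nu$ and return $\|c+Z\|$. Rounding up can only slow the decay of the weights, so it costs nothing in privacy.

\begin{lemma}\label{lem:count}
The distribution $\nu$ and the algorithm $\Count$ satisfy:
\begin{enumerate}[label=\roman*.]
\item $\nu(z)\le b\cdot\nu(z\pm1)$ for all $z$. Hence $\Count(c)\approx_b\Count(c+1)$ for $0\le c<n$.
\item $\Pr_{Z\sim\nu}[\|Z\|>a]\le b^{-a}+\gamma$ for every integer $a\ge0$. By \eqref{eq:fold}, the same bound holds for $\Pr[|\Count(c)-c|>a]$.
\item Computing the weights and making $n$ calls to $\Count$ takes time $\tO(n\cdot\log(m/(\eps\beta_0)))$.
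\end{enumerate}
\end{lemma}

\begin{proof}[Proof of i]
We have $w_j/b\le w_{j+1}\le w_j$, where the second inequality holds because $w_j$ is an integer. Adjacent points of the cycle have consecutive values of $\|\cdot\|$, so the bound on $\nu$ follows. It says that $c+Z\approx_b c+1+Z$, and we apply $\|\cdot\|$ to both sides.
\end{proof}

\begin{proof}[Proof of ii]
Assume $a<n$, as otherwise the probability is $0$. Each rounding adds less than $1$, so $w_{j+a}\le b^{-a}w_j+a$. Represent the cycle by $\{-n+1,\ldots,n\}$, and move every $z$ with $|z|>a$ by $a$ steps toward $0$. This map is injective, so
\[
\sum_{\|z\|>a}w_{\|z\|}\le b^{-a}W+2na\le b^{-a}W+\gamma w_0\le(b^{-a}+\gamma)W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of iii]
Since $W\le2nw_0$, all integers involved have $O(\log(nm/(\eps\beta_0)))$ bits. Tabulate the $2n$ partial sums of $W$ using $O(n)$ arithmetic operations. To sample $Z$, locate a uniform element of $[W]_+$ among these sums by binary search.
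\end{proof}

\section{Sparse Histograms}\label{sec:sparse}

\subsection{Selecting One Bin}

For $x\in\cX$ and $c\in[n]$, let $\Pick(x,c)$ be a random element of $\cX$, drawn with weight $b^c$ on $x$ and weight $1$ on every other element.

\begin{lemma}\label{lem:pick}
For every $x\in\cX$:
\begin{enumerate}[label=\roman*.]
\item $\Pick(x,0)$ is uniform on $\cX$, and $\Pick(x,c)\approx_b\Pick(x,c+1)$.
\item $\Pr[\Pick(x,c)\ne x]\le m\cdot b^{-c}$.
\item $\Pick(x,c)$ can be sampled in time $\tO(c\log k+\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $c=0$ all weights are $1$. Increasing $c$ by $1$ multiplies each weight, and therefore also their sum, by a factor in $[1,b]$. This gives Part {\it i}. The probability in Part {\it ii} equals $(m-1)/(b^c+m-1)$. For Part {\it iii}, draw $u$ uniformly from $[(k+1)^c+(m-1)k^c]_+$. Return $\lceil u/k^c\rceil$ if $u\le mk^c$, and return $x$ otherwise. Then $(k+1)^c$ values of $u$ give $x$, and $k^c$ values give each other element.
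\end{proof}

\subsection{The Algorithm}

\begin{figure}[H]
\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:sparse}
$\Sparse(D)$ for $D\in\cX^n$
\begin{enumerate}[leftmargin=.3in,itemsep=0pt]
\item List the pairs $(x,c_x(D))$ with $c_x(D)>0$. Pad the list to length $n$ with copies of $(1,0)$.
\item Apply $\Pick$ independently to each pair. Let $S(D)$ be the {\em set} of results.
\item Independently for each $x\in S(D)$, let $h_x=\Count(c_x(D))$.
\item Release the pairs $(x,h_x)$ with $x\in S(D)$ and $h_x>0$, in increasing order of $x$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

\begin{theorem}\label{thm:sparse}
$\Sparse$ releases at most $n$ bins, with counts in $[n]$, and satisfies:
\begin{enumerate}[label=\roman*.]
\item It is $(\eps,0)$-differentially private.
\item For all $\beta\in[\beta_0,1]$, it has $(a,\beta)$-per-query accuracy on counts larger than $t$, where
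\[
a=\left\lceil\frac9{2\eps}\ln\frac4\beta\right\rceil\quad\text{and}\quad
t=\left\lceil\frac9{2\eps}\ln\frac{4m}\beta\right\rceil.
\]
\item For all $\beta\in[\beta_0,1]$, it has $(a,\beta)$-simultaneous accuracy, where $a=2\left\lceil\frac9{2\eps}\ln\frac{2m}\beta\right\rceil$.
\item It runs in time $\tO(n\cdot\log(m/(\eps\beta_0)))$.
\end{enumerate}
\end{theorem}

This implies \cite[Theorem 6.11]{BV19}, which has the same sparsity and the same two values of $a$, a threshold of $2t$, and running time $\tO(n^2\log^2m+n^2\log(1/\eps)+n\log m\log(1/(\beta_0\eps)))$.

\begin{proof}[Proof of i]
Let $D,D'$ be neighbors, let $E$ consist of their $n-1$ common rows, and let $x$ be the remaining row of $D$. Define $S(E)$ by Steps 1 and 2, still padding to length $n$.

We may assume that the list for $E$ contains $(x,c_x(E))$. Indeed, if $c_x(E)=0$, replace one padding pair by $(x,0)$. There is such a pair because $E$ has only $n-1$ rows, and both pairs yield a uniform element. Up to order, the list for $D$ is now obtained by changing $(x,c_x(E))$ to $(x,c_x(E)+1)$. The draws are independent and the resulting set ignores their order, so Lemma~\ref{lem:pick} gives $S(D)\approx_bS(E)$. In the same way $S(E)\approx_bS(D')$.

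The probability that Steps 1--3 produce a given set $S$ and given counts $(v_y)_{y\in S}$ is
\[
\Pr[S(D)=S]\cdot\prod_{y\in S}\Pr[\Count(c_y(D))=v_y].
\]
On replacing $D$ by $D'$, the first factor changes by a factor of at most $b^2$. At most two other factors change, each by a factor of at most $b$ (Lemma~\ref{lem:count}). The total is at most $b^4\le e^\eps$, and the release is a function of the set and the counts.
\end{proof}

\begin{proof}[Proof of ii--iii]
Fix $x$ and write $c=c_x(D)$. An error larger than $a$ can arise in two ways. Either $x\in S(D)$ and $\Count$ errs by more than $a$, or $x\notin S(D)$ and $c>a$. In the second case, the draw $\Pick(x,c)$ missed $x$. By Lemmas~\ref{lem:count} and~\ref{lem:pick},
\begin{equation}\label{eq:error}
\Pr[|h_x-c|>a]\le b^{-a}+\gamma+m\cdot b^{-\max\{a,c\}}.
\end{equation}
In Part {\it ii} we have $c>t$, and each of the three terms is at most $\beta/4$, by \eqref{eq:base} and the choice of $\gamma$. In Part {\it iii} we have $b^{-a}\le(\beta/2m)^2$, so \eqref{eq:error} is at most $(m+1)(\beta/2m)^2+\beta/(2m)\le\beta/m$. Take a union bound over the $m$ bins.
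\end{proof}

\begin{proof}[Proof of iv]
Sorting and looking up counts take time $O(n\log n\log m)$. The counts in the list sum to $n$, so Step 2 takes time $\tO(n\log k+n\log m)$ by Lemma~\ref{lem:pick}. Lemma~\ref{lem:count} covers Step 3.
\end{proof}

\section{Accuracy on Every Bin via a Compact Representation}\label{sec:compact}

We use two standard algebraic facts. First, for every integer $\ell\ge0$, the polynomial $T^{2\cdot3^\ell}+T^{3^\ell}+1$ is irreducible over $\F_2$ \cite{vL99}. It gives an explicit field of size $N=2^{2\cdot3^\ell}$, whose operations take time $\tO(\log N)$. Second, interpolation through $n+1$ points takes $\tO(n)$ field operations. See \cite[Chapters 8--11]{GG13} for both time bounds.

Let $\F$ be the smallest such field with $N\ge\max\{m,\,2nkW\}$, so that $\log N=O(\log(nm/(\eps\beta_0)))$. Identify $\F$ with $[N]_+$ through binary notation. Then $\cX\subseteq\F$, and we set $c_x(D)=0$ for $x\in\F\setminus\cX$.

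\subsection{Encoding a Count}

Write $N=qW+r$ with $0\le r<W$. Cut $\F$ into consecutive intervals $I_z$, for $z\in\Z_{2n}$, of lengths
\[
|I_0|=qw_0+r\qquad\text{and}\qquad |I_z|=qw_{\|z\|}\quad(z\ne0).
\]
Let $\mu(z)=|I_z|/N$, and let $\pi(u)$ be the index of the interval containing $u$.

\begin{lemma}\label{lem:mu}
We have $\mu(z)\le b^2\mu(z\pm1)$ for all $z$, and $\Pr_{Z\sim\mu}[\|Z\|>a]\le b^{-a}+\gamma$ for all integers $a\ge0$.
\end{lemma}

\begin{proof}
Since $q\ge2nk$, we have $r<W\le2nw_0\le qw_0/k$. Thus adding $r$ enlarges $I_0$ by a factor of at most $b$. Also $\mu(z)\le\nu(z)$ for $z\ne0$. Both claims now follow from Lemma~\ref{lem:count}.
\end{proof}

Let $\Encode(c)$ draw $Z\sim\mu$ and return a uniform element of $I_{c+Z}$. Then
\begin{equation}\label{eq:encode}
\Pr[\Encode(c)=u]=\frac{\rho_c(u)}N,\qquad\text{where}\quad\rho_c(u)=\frac{\mu(\pi(u)-c)}{\mu(\pi(u))}.
\end{equation}
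Note that $\rho_0(u)=1$ for every $u$. As with $\Pick$, the count $0$ produces a uniform output.

\subsection{The Algorithm}

\begin{figure}[H]
\rule{\textwidth}{.5pt}
\begin{algorithm}\label{alg:compact}
$\Compact(D)$ for $D\in\cX^n$
\begin{enumerate}[leftmargin=.3in,itemsep=0pt]
\item Choose any set $B\subseteq\F$ of size $n+1$ that contains every nonempty bin.
\item Independently for each $x\in B$, let $u_x=\Encode(c_x(D))$.
\item Release the polynomial $p$ of degree at most $n$ with $p(x)=u_x$ for all $x\in B$, along with the parameters $n,m,\eps,\beta_0$. It represents the histogram $h_x=\|\pi(p(x))\|$.
\end{enumerate}
\end{algorithm}
\vspace{-.1in}
\rule{\textwidth}{.5pt}
\end{figure}

\begin{theorem}\label{thm:compact}
$\Compact$ satisfies:
\begin{enumerate}[label=\roman*.]
\item It is $(\eps,0)$-differentially private.
\item For all $\beta\in[\beta_0/m,1]$, it has $(a,\beta)$-per-query accuracy, where $a=\left\lceil\frac9{2\eps}\ln\frac2\beta\right\rceil$.
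\item For all $\beta\in[\beta_0,1]$, it has $(a,\beta)$-simultaneous accuracy, where $a=\left\lceil\frac9{2\eps}\ln\frac{2m}\beta\right\rceil$.
\item Running it, and evaluating any $h_x$ from its output, each take time $\tO(n\cdot\log(m/(\eps\beta_0)))$.
\end{enumerate}
\end{theorem}

This implies \cite[Theorem 8.6]{BV19}, which has the constant $5$ in place of $9/2$ and time bounds $\tO((n/\eps)\log(m/\beta_0))$.

\begin{proof}[Proof of i]
A polynomial $f$ of degree at most $n$ is determined by its values on $B$. By \eqref{eq:encode}, and because $\rho_0=1$,
\begin{equation}\label{eq:product}
\Pr[p=f]=\prod_{x\in B}\frac{\rho_{c_x(D)}(f(x))}N=\frac1{N^{n+1}}\prod_{x\in\F}\rho_{c_x(D)}(f(x)).
\end{equation}
Passing to a neighbor of $D$ changes two factors of the last product, each by a factor of at most $b^2$ (Lemma~\ref{lem:mu}). The total is at most $b^4\le e^\eps$.
\end{proof}

\begin{proof}[Proof of ii--iii]
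Fix $x\in\cX$. By \eqref{eq:product}, the distribution of $p$ does not depend on the choice of $B$. There are at most $n$ nonempty bins, so we may assume that $x\in B$. Then $h_x=\|c_x(D)+Z\|$ with $Z\sim\mu$. For $a$ and $\beta$ as in Part {\it ii}, Lemma~\ref{lem:mu} together with \eqref{eq:fold} and \eqref{eq:base} gives
\[
\Pr[|h_x-c_x(D)|>a]\le b^{-a}+\gamma\le\beta/2+\beta/2.
\]
For Part {\it iii}, apply this with $\beta/m$ in place of $\beta$ and take a union bound.
\end{proof}

\begin{proof}[Proof of iv]
The endpoints of the intervals are computed from the parameters with $O(n)$ operations on $O(\log N)$-bit integers. Binary search then evaluates $\pi$, and $\pi$ of a uniform element is a sample from $\mu$. Form $B$ by sorting $D$ and adding the smallest unused elements of $\F$. The release then needs $n+1$ calls to $\Encode$ and one interpolation. Evaluating $h_x$ needs the endpoints, Horner's rule, and one call to $\pi$. Each task takes time $\tO(n\log N)$.
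\end{proof}

\end{document}
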